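\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HT}{HT}

\begin{document}
\title{Exposure Orders via Linear Algebra: A Short Proof of Seidel's Theorem on Ideals in Free Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K[F]$ be the group algebra of a free group over a field. Seidel proved that any well-order of $F$ refining the prefix order determines, for each one-sided ideal, a minimal Schreier transversal, a minimal free basis and a Gr\"obner basis. These can be computed when the ideal is finitely generated and the order and field are computable.

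We give a short, self-contained proof. A greedy choice produces the transversal $T$ of a right ideal $I$. The construction of both bases then amounts to Gaussian elimination in finitely many fixed vector spaces, one for each letter $b$, consisting of the elements of $I$ supported on $T\cup Tb$. A single triangular change of basis in $K[F]$ gives freeness, division with remainder, and termination of the division. We also bound the cost of computing the bases independently of the order.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be the free group on a finite set $S$, and let $\A=K[F]$ be its group algebra over a field $K$. Right ideals of $\A$ are free modules, by Cohn and Lewin \cite{Cohn,Lewin}; a short topological proof is due to Hog-Angeloni \cite{Hog}. Lewin obtained bases from Schreier transversals. Working with the shortlex order, Rosenmann \cite{Rosenmann} showed how to compute minimal bases and Gr\"obner bases of finitely generated ideals (see also \cite{MR}). More flexible orders were used by Ernst-West, Puder and Seidel \cite[Section~3]{EPS}, and Seidel \cite{Seidel} then extended the theory of Lewin and Rosenmann to all right ideals and all orders of the following kind.

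\begin{defn}
\textbf{(Exposure Orders)} An \emph{exposure order} is a well-order $\prec$ on $F$ in which each word comes after all of its proper prefixes.
\end{defn}

The purpose of this paper is to give a simpler proof of Seidel's result. It consists of Theorems 1.2--1.8 of \cite{Seidel}, all of which are restated below and proved in full. The definitions in this introduction are also taken from \cite{Seidel}. An exposure order $\prec$ is fixed throughout.

\subsection{Minimal Schreier Transversals}

A \emph{Schreier transversal} for a right ideal $I$ is a prefix-closed set $T\subseteq F$ such that $\A=\Sp(T)\oplus I$, where $\Sp$ denotes the $K$-span. For distinct $X,Y\subseteq F$, write $X\prec_{\min}Y$ when the least word of the symmetric difference $X\triangle Y$ lies in $X$.

\begin{thm}[{\cite[Thm.~1.2]{Seidel}}]\label{thm:transversal}
Every right ideal $I$ has a $\prec_{\min}$-least Schreier transversal $T_I$.
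\end{thm}

We denote by $\phi_I:\A\to\Sp(T_I)$ the projection with kernel $I$.

\subsection{Minimal Bases}

The \emph{head} $\HT(f)$ of $0\ne f\in\A$ is the largest word in its support, and $f$ is \emph{monic} if this word has coefficient $1$. If $f\notin K$, the last letter of $\HT(f)$ is the \emph{tail} of $f$. Supports are compared by declaring $X\prec_{\max}Y$ when the largest word of $X\triangle Y$ lies in $Y$. In particular, a smaller head means a smaller support.

\begin{defn}\label{def:process}
\textbf{(The Exposure Process)} Let $I$ be a right ideal. Given $f_\beta$ for all ordinals $\beta<\alpha$, put $I_\alpha=\sum_{\beta<\alpha}f_\beta\A$. If $I_\alpha=I$, stop. Otherwise, among the monic elements of $I$ supported on $T_{I_\alpha}$, let $f_\alpha$ be the one with $\prec_{\max}$-least support. The elements $f_\alpha$ are called \texttt{firsts}, and form the \emph{exposure basis} $B_I$.
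\end{defn}

\begin{thm}[{\cite[Thm.~1.3]{Seidel}}]\label{thm:basis}
For every right ideal $I$, the exposure process is well defined and stops at a countable ordinal, and $B_I$ is a basis of $I$ as a right $\A$-module.
\end{thm}

\subsection{Gr\"obner Bases}

Let $\Q\subseteq\A\setminus K$ be a set of monic elements. Write $T(\Q)$ for the set of words none of whose prefixes is the head of an element of $\Q$. For a letter $b\in S\cup S^{-1}$, write $V_b(\Q)$ for the $K$-span of the elements of $\Q$ with tail $b$. The \emph{border} $\partial T$ of a prefix-closed set $T$ consists of the words that are not in $T$ although all their proper prefixes are.

\begin{defn}
\textbf{(Combinatorially Reducing Systems)} The set $\Q$ is a \emph{combinatorially reducing system} (CRS) if:
\begin{enumerate}
\item[(C1)] its elements have distinct heads;
\item[(C2)] $V_b(\Q)\,b^{-1}=V_{b^{-1}}(\Q)$ for every letter $b$;\footnote{In \cite{Seidel} this is phrased as the inclusion $\subseteq$ for every letter $b$. The inclusions for $b$ and $b^{-1}$ together give equality.}
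\item[(C3)] its elements are supported on $T(\Q)\cup\partial T(\Q)$.
\end{enumerate}
It is a CRS \emph{for $I$} if it also generates the right ideal $I$.
\end{defn}

Suppose that $J$ is a right ideal and that $f\notin K$ is supported on $T_J$ and has tail $b$. Then $f\notin J$, so $\phi_J(fb^{-1})\ne0$. The monic scalar multiple of $\phi_J(fb^{-1})$ is the \emph{$J$-}\texttt{second} of $f$. For a proper ideal $I$, let $s_\alpha$ be the $I_\alpha$-\texttt{second} of $f_\alpha$. The \emph{Gr\"obner basis} $B_I^{\gr}$ is the set of all the $f_\alpha$ and $s_\alpha$. By convention $B_\A^{\gr}=\{1\}$.

\begin{thm}[{\cite[Thms.~1.4--1.6]{Seidel}}]\label{thm:grobner}
Let $I$ be a proper right ideal.
\begin{enumerate}
\item $B_I^{\gr}$ is a CRS for $I$.
\item Every CRS $\Q$ for $I$ satisfies $T(\Q)=T_I$.
\item Given a CRS $\Q$ and any Schreier transversal $T$ for $I$, each $f\in\A$ can be written in exactly one way as $\sum_{q\in\Q}qg_q+\rho$, with $\rho\in\Sp(T)$ and with no cancellation between $\HT(q)$ and any word in the support of $g_q$.
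\end{enumerate}
\end{thm}

\subsection{Algorithmic Results}

\begin{thm}[{\cite[Thm.~1.7]{Seidel}}]\label{thm:algorithms}
Assume that arithmetic and equality in $K$, and comparisons under $\prec$, are computable. For finitely generated right ideals $I$, there are explicit algorithms that compute:
\begin{enumerate}
\item from $f\in\A$ and a CRS for $I$, the remainder $\phi_I(f)$ and the decomposition of Theorem \ref{thm:grobner}(3) with $T=T_I$;
\item from a finite generating set of $I$, the bases $B_I$ and $B_I^{\gr}$;
\item from such a set and $h\in I$ (for instance, a \texttt{second}), the coefficients of $h$ in the basis $B_I$.
\end{enumerate}
\end{thm}

Seidel's algorithm for part (2) rests on the following criterion. We use a different algorithm, so the criterion becomes a by-product.

\begin{thm}[{\cite[Thm.~1.8]{Seidel}}]\label{thm:extension}
Let $I$ be a proper right ideal, let $f\notin K$ be monic and supported on $T_I$, and let $s$ be its $I$-\texttt{second}. Suppose that $\HT(f)\prec\HT(s)$, and that $\HT(g)\prec\HT(f)$ for all $g\in B_I$. Then $I'=I+f\A$ has $B_{I'}=B_I\cup\{f\}$ and $B_{I'}^{\gr}=B_I^{\gr}\cup\{f,s\}$.
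\end{thm}

\subsection{The Proof and Its Relation to Prior Work}

The only earlier proof of these theorems known to us is that of \cite{Seidel}. There, $T_I$ is obtained as a limit of transversals, using an extension lemma of Lewin, and its behavior at the border is derived by an exchange argument. The \texttt{firsts} are located by comparing the transversals of different ideals, the \texttt{seconds} are controlled by nested transfinite inductions, and freeness has a proof of its own. The algorithm requires a further transfinite induction, a case analysis, and a descent on lists of supports.

Our proof makes three changes.
\begin{enumerate}
\item We choose $T=T_I$ greedily. Each border word is then congruent to a combination of smaller words of $T$ by construction.
\item We reduce independence over $\A$ to independence over $K$. For any CRS $\Q$, \emph{arbitrary} $K$-bases of the spaces $V_x(\Q)$, $x\in S$, together form a free basis of the ideal (Lemma \ref{lem:triangular}). The exposure process merely selects such bases in the fixed spaces
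\[
W_b=I\cap\Sp(T\cup Tb),
\]
and one induction gives all that is needed about it.
\item We compute these spaces directly, by truncated linear algebra, with Lemma \ref{lem:triangular} as the stopping test. No descent on generating sets is needed.
\end{enumerate}

Several ingredients are borrowed. The auxiliary order in Lemma \ref{lem:triangular} is the one used in \cite{Seidel} to prove that reduction terminates; our observation is that it also yields uniqueness and freeness. It parallels the index in commutative border division \cite{KK05}. The shape of the \texttt{firsts} and the supports of the \texttt{seconds}, which we recover in Proposition \ref{prop:process}, were found in \cite{Seidel}. The border relations of Section \ref{sec:process} are Lewin's Schreier generators \cite{Lewin}, and the pairing into \texttt{firsts} and \texttt{seconds} is Rosenmann's \cite{Rosenmann}. Greedy selection of monomials and truncated linear algebra are standard for polynomial rings \cite{FGLM,Lazard,Mourrain,KK06}. None of these works is invoked in a proof.

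\subsection{Notation and Scope}

Elements of $F$ are reduced words, $|u|$ is the length of $u$, and $e=1$ is the empty word. A product $vu$ is \emph{reduced} if no cancellation occurs in it. Ideals are right ideals, and need not be finitely generated. The statements for left ideals follow by applying the anti-automorphism induced by $u\mapsto u^{-1}$.

\subsection{Paper Organization}

Section \ref{sec:prelim} records elementary facts on borders and on elimination. Section \ref{sec:structures} proves Theorems \ref{thm:transversal}, \ref{thm:basis} and \ref{thm:grobner}. Sections \ref{sec:algorithms} and \ref{sec:extension} prove Theorems \ref{thm:algorithms} and \ref{thm:extension}. Section \ref{sec:bound}, on which nothing else depends, adds a bound on the cost of the computation.

\section{Preliminary Concepts}\label{sec:prelim}

\subsection{Borders}

Let $T$ be prefix-closed, and let $\partial_bT$ be the set of border words ending in the letter $b$. If $t\in T$ and the product $tb$ cancels, then $tb$ is a prefix of $t$ and lies in $T$. Hence
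\begin{equation}\label{eq:border}
T\cup Tb=T\cup\partial_bT.
\end{equation}
Each word outside $T$ is uniquely a reduced product $vu$ with $v\in\partial T$. If $T\ne\emptyset$, the distance of this word from $T$ in the Cayley tree is $|u|+1$.

\subsection{Elimination}

Take any well-order on $F$, and a family of nonzero elements of $\A$ whose largest words, called \emph{pivots}, are distinct. Such a family is linearly independent over $K$. Given $g\in\A$, repeatedly cancel the largest pivot in its support by subtracting a scalar multiple of the corresponding member of the family. Each step introduces only words smaller than the cancelled one. The cancelled pivots therefore strictly decrease, and after finitely many steps no pivot remains in the support. We call this procedure \emph{elimination}.

\section{Induced Minimal Structures}\label{sec:structures}

\subsection{The Minimal Schreier Transversal}

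\begin{lem}\label{lem:criterion}
Let $T$ be prefix-closed and linearly independent modulo an ideal $I$. Suppose that every $v\in\partial T$ is congruent modulo $I$ to a linear combination of words of $T$ smaller than $v$. Then $T$ is the $\prec_{\min}$-least Schreier transversal for $I$.
\end{lem}

\begin{proof}
The space $\Sp(T)+I$ contains $T\cup\partial T$, so it contains $e$ and, by \eqref{eq:border}, is closed under right multiplication by letters. It therefore equals $\A$, and $T$ is a Schreier transversal.

Let $T'$ be another one, and suppose that $v=\min(T\triangle T')$ lies in $T'$. The two sets agree below $v$, so $v\in\partial T$, and $v$ is congruent to a combination of smaller words of $T'$. This contradicts the independence of $T'$ modulo $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transversal}]
Define $T$ by recursion along $\prec$: a word $v$ belongs to $T$ if and only if all its proper prefixes do and $v\notin I+\Sp\{t\in T:t\prec v\}$. No nonzero element of $I$ is supported on $T$, since its head would have been rejected. A border word passes the first test, so it fails the second. Thus Lemma \ref{lem:criterion} applies.
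\end{proof}

\subsection{Combinatorially Reducing Systems}

\begin{lem}\label{lem:triangular}
\textbf{(Triangularity)} Let $\Q$ be a CRS for an ideal $J$. Then:
\begin{enumerate}
\item The elements $qu$, with $q\in\Q$, $u\in F$ and $\HT(q)u$ reduced, form a $K$-basis of $J$.
\item The heads of $\Q$ are exactly the words of $\partial T(\Q)$, and $T(\Q)=T_J$. In particular, $J$ is proper.
\item If $E_x$ is a $K$-basis of $V_x(\Q)$ for each $x\in S$, then the $E_x$ together form a basis of the right $\A$-module $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=T(\Q)$ and $V_b=V_b(\Q)$, and note that $e\in T$. Every border word is a head by the definition of $T$, and every head is a border word by (C3). Let $q_v\in\Q$ be the element with head $v\in\partial T$.

Define a new well-order $\lhd$ on $F$. The words of $T$ come first, ordered by $\prec$. They are followed by the reduced products $vu$, $v\in\partial T$, ordered lexicographically by $(|u|,v,u)$, where words are compared by $\prec$.

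For such a product, $vu$ is the $\lhd$-largest word of $q_vu$. Indeed, any other word of $q_vu$ is $v'u$ with $v'\in T\cup\partial T$ and $v'\prec v$. Its distance from $T$ is at most $|u|+1$, with equality only if $v'\in\partial T$ and $v'u$ is reduced. In either case $v'u\lhd vu$. So the elements listed in (1) have distinct $\lhd$-pivots, which exhaust $F\setminus T$. By elimination, they form a basis of a complement $M$ to $\Sp(T)$ in $\A$.

Now group these elements by the tail of $q$. For $x\in S$, the tail $x$ contributes the spaces $V_xu$ with $u$ not beginning with $x^{-1}$. The tail $x^{-1}$ contributes the spaces $V_{x^{-1}}u=V_x\,x^{-1}u$ with $u$ not beginning with $x$, and here $x^{-1}u$ runs once over the words that do begin with $x^{-1}$. Therefore
\begin{equation}\label{eq:sum}
M=\bigoplus_{x\in S}\ \bigoplus_{u\in F}V_x\,u.
\end{equation}
This is visibly a right ideal, and $\Q\subseteq M\subseteq J$, so $M=J$. This proves (1), and \eqref{eq:sum} proves (3).

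In particular $T$ is independent modulo $J$. Elimination by $\Q$ with respect to $\prec$ turns any $v\in\partial T$ into a combination of smaller words of $T$, by (C3). Lemma \ref{lem:criterion} now gives $T=T_J$.
\end{proof}

\subsection{The \texttt{Firsts} and \texttt{Seconds}}\label{sec:process}

Fix a proper ideal $I$, and put $T=T_I$, so that $e\in T$. For $v\in\partial T$ define the \emph{border relation} $r_v=v-\phi_I(v)$. By the construction of $T$, it is monic with head $v$. For a letter $b$, put
\[
W_b=I\cap\Sp(T\cup Tb),\qquad\text{so that}\qquad W_b\,b^{-1}=W_{b^{-1}}.
\]
Every $g\in W_b$ equals $g-\phi_I(g)$. By \eqref{eq:border}, it follows that the $r_v$ with $v\in\partial_bT$ form a $K$-basis of $W_b$. In particular,
\begin{equation}\label{eq:head}
\HT(g)\in\partial_bT\qquad\text{for all }0\ne g\in W_b.
\end{equation}
It also follows that $\R=\{r_v:v\in\partial T\}$ is a CRS, with $T(\R)=T$ and $V_b(\R)=W_b$. An ideal contained in $I$ and complementary to $\Sp(T)$ must equal $I$. So by Lemma \ref{lem:triangular}, $\R$ is a CRS for $I$.

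We recognize the \texttt{firsts} by the following test.

\begin{claim}\label{claim:least}
Let $J$ be an ideal, let $X\subseteq F$, and let $f\in J\cap\Sp(X)$ be monic. If the words of $X$ smaller than $\HT(f)$ are independent modulo $J$, then every other monic $g\in J\cap\Sp(X)$ has a larger head than $f$.
\end{claim}

\begin{proof}
Otherwise $g$ or $g-f$ is a nonzero element of $J$ supported on those words.
\end{proof}

In the exposure process of $I$, let $b_\beta$ denote the tail of $f_\beta$. For an ordinal $\alpha$ and a letter $c$, put
\[
\Q_\alpha=\{f_\beta,s_\beta:\beta<\alpha\},\qquad
E_c^\alpha=\{f_\beta:\beta<\alpha,\ b_\beta=c\}\cup\{f_\beta c:\beta<\alpha,\ b_\beta=c^{-1}\}.
\]

\begin{prop}\label{prop:process}
The exposure process of $I$ is well defined and stops at a countable ordinal $\lambda$. For every $\alpha\le\lambda$, the set $\Q_\alpha$ is a CRS for $I_\alpha$, and:
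\begin{enumerate}
\item[(a)] the elements $f_\beta,s_\beta$ with $\beta<\alpha$ lie in $\bigcup_cW_c$ and have distinct heads;
\item[(b)] $V_c(\Q_\alpha)=\Sp(E_c^\alpha)$ for every letter $c$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) and (b) by induction. They hold for $\alpha=0$ and pass to limit ordinals by taking unions. Assume that they hold at $\alpha$. By \eqref{eq:head}, $V_c(\Q_\alpha)\subseteq W_c$, and the heads of $\Q_\alpha$ lie in $\partial T$. Call these border words \emph{used}.

\emph{The current transversal.} The set $T(\Q_\alpha)$ consists of $T$ and of the words having an unused border word as a prefix. Since it contains $T$, condition (C3) follows from (a) and \eqref{eq:border}. Condition (C2) follows from (b), because $E_c^\alpha c^{-1}=E_{c^{-1}}^\alpha$. Hence $\Q_\alpha$ is a CRS, which generates $I_\alpha$ by (b), and Lemma \ref{lem:triangular} gives $T_{I_\alpha}=T(\Q_\alpha)$.

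If $g$ is supported on $T\cup Tc$, elimination by the elements of $\Q_\alpha$ with tail $c$ leaves an element supported on $T$ and on unused words of $\partial_cT$. Thus
\begin{equation}\label{eq:eliminate}
\phi_{I_\alpha}(g)\in g+V_c(\Q_\alpha)\qquad\text{for all }g\in\Sp(T\cup Tc).
\end{equation}

\emph{The next} \texttt{first}. If all border words are used, then $T_{I_\alpha}=T$, so $I_\alpha=I$ and the process stops. Otherwise, let $v$ be the least unused one, and let $b$ be its last letter. Then $r_v$ is supported on $T_{I_\alpha}$, so $I_\alpha\ne I$. Moreover,
\begin{equation}\label{eq:below}
\text{every word of $T_{I_\alpha}$ smaller than $v$ lies in $T$.}
\end{equation}
By Claim \ref{claim:least}, $f_\alpha$ is well defined and equals $r_v\in W_b$.

\emph{The next} \texttt{second}. Since $f_\alpha b^{-1}\in W_{b^{-1}}$, \eqref{eq:eliminate} gives
\[
s_\alpha\in K^\times f_\alpha b^{-1}+V_{b^{-1}}(\Q_\alpha)\subseteq W_{b^{-1}}.
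\]
By \eqref{eq:head}, the head of $s_\alpha$ is a border word ending in $b^{-1}$, so it differs from $v$. It is unused because $s_\alpha$ is supported on $T_{I_\alpha}$. Adjoining $f_\alpha$ and $s_\alpha$ thus enlarges $V_b$ by $Kf_\alpha$ and $V_{b^{-1}}$ by $Kf_\alpha b^{-1}$. This proves (a) and (b) at $\alpha+1$.

Each stage uses two new words of the countable set $\partial T$, so the process stops at a countable ordinal.
\end{proof}

\subsection{The Exposure Basis and the Gr\"obner Basis}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
If $I=\A$, then $f_0=1$ and $B_I=\{1\}$. Otherwise, apply Proposition \ref{prop:process}. For $x\in S$, the set $E_x^\lambda$ spans $V_x(\Q_\lambda)$. It is independent over $K$, because each $\beta$ contributes at most one element, and this element lies in $I_{\beta+1}\setminus I_\beta$. By Lemma \ref{lem:triangular}(3), $\bigcup_{x\in S}E_x^\lambda$ is a basis of $I$. It has exactly one element for each $\beta$, namely $f_\beta$ if $b_\beta\in S$ and $f_\beta b_\beta^{-1}$ otherwise. Multiplying basis elements on the right by units gives another basis, so $B_I$ is a basis.
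\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grobner}]
Part (1) is Proposition \ref{prop:process} at $\alpha=\lambda$, and part (2) is Lemma \ref{lem:triangular}(2). Part (3) follows from $\A=\Sp(T)\oplus I$ and Lemma \ref{lem:triangular}(1).
\end{proof}

\begin{rem}
The comparisons with earlier constructions made in \cite{Seidel} can also be read off. Let $T$ be any Schreier transversal for a proper ideal $I$, and put $\partial_+T=\bigcup_{x\in S}\partial_xT$. List $T$ first, then $\partial_+T$, then the remaining words, each part in shortlex order. This is an exposure order, and $T_I=T$ by Lemma \ref{lem:criterion}. Of the two border words used at each stage, exactly one lies in $\partial_+T$, and it is the smaller one. So $B_I=\{r_v:v\in\partial_+T\}$, which is Lewin's basis.

If instead $\prec$ is shortlex, then the pivot $vu$ of $q_vu$ is also its $\prec$-largest word, so division never increases supports. Hence $f_\alpha$ has the least support in all of $I\setminus I_\alpha$, as in Rosenmann's construction.
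\end{rem}

\section{Algorithmic Framework}

\subsection{Algorithms}\label{sec:algorithms}

Let $I$ be generated by $h_1,\dots,h_m$. Any basis of $I$ is then finite. If $I$ is proper, the exposure process uses up $\partial T_I$ two words at a time, so $|\partial T_I|=2|B_I|$. By Lemma \ref{lem:triangular}(2), every CRS for $I$ has this finite cardinality.

Division by a finite CRS $\Q$ is the $\lhd$-elimination from the proof of Lemma \ref{lem:triangular}: while the support has a word outside $T(\Q)$, take the $\lhd$-largest such word $vu$ and cancel it with a scalar multiple of $q_vu$. Whether a given finite set is a CRS is decided by inspecting prefixes and comparing finite-dimensional subspaces.

Algorithm \ref{alg:border} runs the greedy construction of $T_I$ with $I$ replaced by larger and larger finite-dimensional subspaces.

\begin{algorithm}[ht]
\caption{\textsc{BorderRelations} -- Computes $\R$ from a Finite Generating Set}
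\label{alg:border}
\begin{algorithmic}[1]
\REQUIRE Generators $h_1,\dots,h_m$ of a right ideal $I$.
\ENSURE The set $\R$ of border relations of $I$, or the answer ``$I=\A$''.
\FOR{$n=0,1,2,\dots$}
  \STATE $L\gets\Sp\{h_iu:1\le i\le m,\ |u|\le n\}$, \ $U\gets\emptyset$, \ $\Q\gets\emptyset$
  \STATE \textbf{if} $1\in L$ \textbf{then return} ``$I=\A$''
  \FORALL{words $v$ of length at most $n$, in increasing $\prec$-order}
    \IF{all proper prefixes of $v$ lie in $U$}
      \STATE \textbf{if} $v-g\in L$ for some $g\in\Sp(U)$ \textbf{then} add $v-g$ to $\Q$ \textbf{else} add $v$ to $U$
    \ENDIF
  \ENDFOR
  \STATE \textbf{if} $\Q$ is a CRS and every $h_i$ has remainder $0$ on division by $\Q$ \textbf{then return} $\Q$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:algorithm}
Algorithm \ref{alg:border} terminates and is correct.
\end{prop}

\begin{proof}
We always have $L\subseteq I$, so the answer ``$I=\A$'' is correct when given. A returned set $\Q$ is a CRS for $I$. By Lemma \ref{lem:triangular}(2), $I$ is then proper and the heads of $\Q$ are the words of $\partial T_I$. The set $U$ is prefix-closed and contains no head, so $U\subseteq T_I$, and therefore $\Q=\R$.

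The spaces $L$ increase to $I$, which gives termination if $I=\A$. Otherwise $\R$ is finite, so for large $n$ it lies in $L$ and is supported on words of length at most $n$. For such $n$, induction along the inner loop shows that it makes the same decisions as the greedy construction of $T_I$. Indeed, a word of $T_I$ is added to $U$ because $L\subseteq I$, and a word $v\in\partial T_I$ contributes $r_v$ to $\Q$ because $r_v\in L$. So $\Q=\R$, which passes the final test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithms}]
(1) Divide $f$ by the CRS, and record the multiples subtracted.

(2) Run Algorithm \ref{alg:border}. If $I=\A$, both bases are $\{1\}$. Otherwise follow the proof of Proposition \ref{prop:process}. While there is an unused border word, take the least one $v$, with last letter $b$, and set $f_\alpha=r_v$. Obtain $s_\alpha$ from $f_\alpha b^{-1}$ by elimination with the earlier elements of tail $b^{-1}$, followed by scaling.

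(3) The case $I=\A$ is trivial. Otherwise, solve a linear system over $K$ to write each $q\in B_I^{\gr}$ with tail $c$ as a combination of $E_c^\lambda$, as Proposition \ref{prop:process}(b) allows. This expresses $q$ in the basis $B_I$. Divide $h$ by $B_I^{\gr}$ and substitute these expressions.
\end{proof}

\subsection{Extending an Exposure Basis}\label{sec:extension}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Let $b$ be the tail of $f$, and consider the prefix-closed set $H=\{t\in T_I:t\prec\HT(f)\}$. Let $g\in B_I\cup\{f\}$ have tail $c$. The proper prefixes of its head and the other words of its support all lie in $H$; for $g\in B_I$, recall that $g$ is a border relation. So $g$ is supported on $H\cup Hc$. By Proposition \ref{prop:process}(b), it follows that $V_c(B_I^{\gr})\subseteq\Sp(H\cup Hc)$ for every $c$. By \eqref{eq:eliminate} at $\alpha=\lambda$,
\[
s\in K^\times fb^{-1}+V_{b^{-1}}(B_I^{\gr})\subseteq\Sp(H\cup Hb^{-1}).
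\]
Since $\HT(s)\notin H$, the tail of $s$ is $b^{-1}$. Hence $\Q'=B_I^{\gr}\cup\{f,s\}$ satisfies (C2). It satisfies (C1) because the two new heads are distinct and lie in $T_I$. No head of $\Q'$ lies in $H$, so $H\subseteq T(\Q')$, which gives (C3). Thus $\Q'$ is a CRS for $I'$. By Lemma \ref{lem:triangular}(2), $I'$ is proper and $H$ is independent modulo $I'$.

For $\alpha<\lambda$, the words of $T_{I_\alpha}$ smaller than $\HT(f_\alpha)$ lie in $H$, by \eqref{eq:below}. Claim \ref{claim:least} therefore shows, inductively, that the exposure process of $I'$ selects $f_\alpha$ at each stage $\alpha<\lambda$, and selects $f$ at stage $\lambda$. It then stops. The corresponding \texttt{seconds} are the $s_\alpha$ and $s$, by definition.
\end{proof}

\subsection{A Bound Independent of the Order}\label{sec:bound}

All the theorems of the introduction are now proved. As a complement, we show that the outer loop of Algorithm \ref{alg:border} can be replaced by a single pass of known size. The first part of the argument deletes suffixes in the manner of Fox derivatives \cite{Fox}. The second uses a stable span as in \cite{Mourrain,KK06}, and a linear version of the completion of partial permutations in Stallings' proof of M.~Hall's theorem \cite{Stallings}.

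\begin{prop}
Let $I$ be generated by $h_1,\dots,h_m$, all supported on a prefix-closed set $D$ of finite size $N\ge1$. Let $P$ be the span of the words of length at most $N$.
\begin{enumerate}
\item If $I$ is proper, then $\R\subseteq P$, whatever the exposure order.
\item $I\cap P$ is the smallest subspace $L\subseteq P$ that contains the $h_i$ and satisfies $Lb\cap P\subseteq L$ for every letter $b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a letter $c$, let $\pi_c:\A\to\A$ be the linear map that kills the words ending in $c$ and fixes the others. If $t\in D$, $a\in F$ and $ta\notin D$, then $a$ does not cancel completely in $ta$, so $ta$ ends in the last letter of $a$. Hence $\pi_c(h_ia)$ differs from $0$ or from $h_ia$ by an element of $\Sp(D)$. It follows that $\pi_c(I)\subseteq I+\Sp(D)$.

Let $r\in\R$, and let $w$ be a longest word in its support. For a nonempty suffix $u$ of $w$, with first letter $c^{-1}$, the element $\pi_c(ru^{-1})$ is obtained from $r$ by keeping the words that end in $u$ and deleting this suffix. It is supported on $T_I$, and its longest word has length $|w|-|u|$. As $u$ varies, we obtain $|w|$ elements of $I+\Sp(D)$ that are independent modulo $I$. So $|w|\le N$.

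(2) Clearly $L\subseteq I\cap P$. Right multiplication by $x\in S$ maps $P\cap Px^{-1}$ bijectively onto $P\cap Px$, and maps $L\cap Px^{-1}$ onto $L\cap Px$. It thus induces an isomorphism between two subspaces of the finite-dimensional space $P/L$. Extend each of these isomorphisms to an automorphism. This makes $P/L$ a right $\A$-module in which $(1+L)w=w+L$ whenever $|w|\le N$, by induction on $|w|$. The annihilator of $1+L$ is then a right ideal meeting $P$ in $L$. It contains the $h_i$, and hence $I$. So $I\cap P\subseteq L$.
\end{proof}

Starting from the span of the $h_i$, at most $\dim P$ repetitions of $L\gets L+\sum_b(Lb\cap P)$ therefore produce $I\cap P$. If $1\in L$, then $I=\A$. If not, one run of the inner loop of Algorithm \ref{alg:border}, with this $L$ and $n=N$, produces $\R$, as in the proof of Proposition \ref{prop:algorithm}. The exposure process also takes place inside $P$. Thus $B_I$ and $B_I^{\gr}$ can be computed with a number of field operations and $\prec$-comparisons polynomial in $m$ and $\dim P\le(2|S|+1)^N$, uniformly over all exposure orders.

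\end{document}
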